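\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Topological Modulus on a Region of Attraction Boundary with
Application to Zeeman's Density Conjecture for Evolutionary Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a population whose members choose among $n$ strategies, and whose
composition follows the replicator equation of a payoff matrix. The matrix
is called stable if all nearby matrices have the same phase portrait, up to
a homeomorphism that respects the faces of the simplex. Zeeman conjectured
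in 1980 that stable matrices are dense, and this is known for $n\le3$. The
purpose of this work is to show that the conjecture is false for every
$n\ge4$. It fails even among games in which every interior orbit converges
to a single evolutionarily stable strategy. We give an open set of such
games whose topological classification has $n-3$ independent real moduli. We
also show that the probability that a Gaussian random game is stable decays
exponentially with $n$. The proof proceeds by following initial conditions
that approach the boundary of a region of attraction. Their orbits make a
diverging number of turns near each of two heteroclinic cycles in that
boundary, and the limiting ratio of the two numbers is a topological
invariant.
\end{abstract}

\section{Introduction}

This work is motivated by models of populations in which each strategy grows
according to its payoff against the rest of the population. The standard
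model is the replicator equation of Taylor and Jonker \cite{TJ78}, which is
determined by a matrix of payoffs. As an example, the strategies may be the
possible behaviors in an animal contest, and the payoffs their effects on
fitness. Payoffs are never known exactly, so it matters whether a small
error in the matrix can change the phase portrait. Zeeman \cite{Ze80} called
a matrix \emph{stable} if it cannot. He conjectured that, for any number of
strategies, stable matrices are dense and fall into finitely many
equivalence classes. We refer to the first of these statements as the
\emph{density conjecture}. The objective of this work is to settle it.

For at most three strategies the conjecture is true. Zeeman proposed a
classification in this case, Hofbauer \cite{Ho81} excluded limit cycles, and
de Carvalho \cite{dC84} completed the proof; see also \cite{Bo83}. With more
strategies the dynamics can be complicated. Chaos was observed numerically
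in three-species Lotka--Volterra equations \cite{ACT80}, which correspond to
four strategies. Chawanya \cite{Ch96} reported infinitely many attractors
with five strategies, and Lotka--Volterra equations with many species can
realize any structurally stable dynamics \cite{KV13}. These findings cast
doubt on the conjecture for large $n$. However, chaos is compatible with
stability, and to our knowledge no open set of unstable matrices had been
rigorously established. We construct one for every $n\ge4$
(Theorem~\ref{thm:n}). The games in it have no chaos, since all their
interior orbits converge to one equilibrium.

The approach has a parallel in the study of region of attraction (RoA) boundaries
by Fisher and Hiskens \cite{FH22}. They decompose such a boundary into the
stable manifolds of the critical elements it contains. They then measure how
close an initial condition is to the boundary by the time its orbit spends
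near a \emph{controlling} critical element, and show that this time diverges
as the boundary is approached. Under their transversality assumption, the
decomposition persists when the vector field is perturbed. In the replicator
equation the faces of the simplex are invariant, so transversality can fail
for an open set of matrices. We use this to arrange that an orbit starting
near the RoA boundary is controlled first by one heteroclinic cycle and then
by a second one. Both visits become arbitrarily long. An equivalence need
not preserve time, so we measure each visit by its number of turns. The
limiting ratio of the two numbers is then preserved by every equivalence
(Theorem~\ref{thm:mod}), and it varies with the payoffs.

Two ingredients have precedents. The network that we use, formed by
two cycles with a common edge, was studied by Kirk and Silber \cite{KS94}
and, for replicator equations, by Brannath \cite{Br94}. Their return maps
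are linear to leading order in logarithmic coordinates. Lemma~\ref{lem:turn}
is a version of that computation with the error bounds needed here. The idea
of obtaining an invariant by comparing two diverging counts goes back to
Palis \cite{Pa78}. For flows, his invariant and those of Takens \cite{Ta94}
require time to be preserved. Closest to our argument is that of Ilyashenko,
Kudryashov and Schurov \cite{IKS18}, who compare numbers of turns around two
polycycles to obtain an invariant of \emph{families} of planar vector
fields. The invariant found here belongs to a single vector field.

The paper is organized as follows. Section~\ref{sec:defs} fixes notation and
recalls the facts that are used. Section~\ref{sec:ex} explains why one cycle
is not enough. Section~\ref{sec:results} states the results and illustrates
them with an explicit game. Section~\ref{sec:four} proves invariance of the
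modulus for four strategies, and Section~\ref{sec:many} deduces the results
for any number of strategies. Section~\ref{sec:conc} concludes. The
estimates for a single turn are proved in Appendix~\ref{ap:turn}.

\section{Notation and Definitions}\label{sec:defs}

Let $\Delta_n=\{x\in\mathbb R^n: x_i\ge0,\ \sum_i x_i=1\}$, with vertices
$e_1,\dots,e_n$. Thus $n$ is the number of strategies, and not the dimension
of the simplex as in \cite{Ze80}. The replicator equation of a real
$n\times n$ matrix $A=(a_{ij})$ is
\begin{equation}\label{eq:rep}
\dot x_i=x_i\big((Ax)_i-x\cdot Ax\big),\qquad i=1,\dots,n.
\end{equation}
For $T\subset\{1,\dots,n\}$, the face $T$ is the set of $x\in\Delta_n$ with
$x_i=0$ for $i\notin T$. It is invariant, and the flow on it is that of the
principal submatrix of $A$ indexed by $T$. Adding a constant to a column of
$A$ does not change \eqref{eq:rep}. We therefore replace $a_{ij}$ by
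$a_{ij}-a_{jj}$ and work in the space $M_n$ of matrices with zero diagonal.
This normalization is an open linear map, so it does not affect the
questions considered here.

An \emph{equivalence} from $A$ to $A'$ is a homeomorphism of $\Delta_n$ that
maps each face onto a face, and maps orbits of $A$ onto orbits of $A'$
preserving their orientation. A matrix is \emph{stable} if it is equivalent
to every matrix in some neighborhood of it. These are the definitions of
\cite{Ze80}.

On the edge $\{j,k\}$ we have $\dot x_k=x_jx_k(a_{kj}x_j-a_{jk}x_k)$. If
$a_{kj}>0>a_{jk}$, the interior of this edge is a single orbit from $e_j$ to
$e_k$, and we write $j\to k$. If $a_{jk}$ and $a_{kj}$ are both negative,
the interior of the edge contains an equilibrium.

Suppose that $i\to j\to k\to i$, and let
$\rho=|a_{ij}a_{jk}a_{ki}|/(a_{ji}a_{kj}a_{ik})$. Then the interior of the
face $\{i,j,k\}$ contains exactly one equilibrium. If $\rho<1$, it attracts
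every orbit in the interior of the face. If $\rho>1$, every other orbit in
the interior of the face converges to the boundary triangle. See \cite{Ze80}
or \cite[Section~7.7]{HS98}.

We call $p\in\Delta_n$ a \emph{global evolutionarily stable strategy}
(global ESS) if $(p-x)\cdot Ax>0$ for all $x\in\Delta_n$ with $x\ne p$. The
left side is the derivative of $\sum_{p_i>0}p_i\log x_i$ along
\eqref{eq:rep}, so this function is a strict Lyapunov function. Hence a
global ESS is asymptotically stable, and its RoA is
$\{x: x_i>0\text{ whenever }p_i>0\}$. In particular it attracts the whole
interior of $\Delta_n$, and it is the only asymptotically stable
equilibrium.

For positive quantities, $X\asymp Y$ means that $X/Y$ lies between two
positive constants. Unless stated otherwise, these constants and those in
$O(\cdot)$ depend only on the matrix.

\section{Motivating Example}\label{sec:ex}

\begin{example}[One Cycle Gives No Invariant]
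Let $n=3$, with $1\to2\to3\to1$ and $\rho<1$. The RoA of the interior
equilibrium is the open triangle, and its boundary is the heteroclinic
cycle. Take a section across the edge $1\to2$, and let $u=-\log x_3$ be the
depth of a point of the section. One turn replaces $u$ by $\rho u+O(1)$. So
an orbit that starts at depth $u$ makes about $\log u/|\log\rho|$ turns
before it moves away from the boundary. This number diverges as the initial
condition approaches the boundary, just as the time near a controlling
element does in \cite{FH22}.

The rate of divergence is not a topological invariant. The change of
variable $u\mapsto u^\alpha$ conjugates $u\mapsto\rho u$ to
$u\mapsto\rho^\alpha u$, so a homeomorphism can absorb any change in $\rho$.
Suppose, however, that an orbit gains depth near one cycle and then loses
the same depth near another. A single exponent $\alpha$ would have to serve
for both cycles. This suggests that the ratio of the two values of
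$\log\rho$ is invariant, which is what we prove.
\end{example}

\section{Main Results}\label{sec:results}

\subsection{Four Strategies}

Let $A\in M_4$. Throughout, $j$ and $k$ denote the indices $3$ and $4$ in
either order. We make three assumptions.

\begin{assumption}\label{as:sign}
We have $1\to2$, $2\to j$ and $j\to1$ for $j=3,4$. The entries $a_{34}$ and
$a_{43}$ are negative.
\end{assumption}

Let $C_j$ be the cycle $1\to2\to j\to1$, and let $\Gamma=C_3\cup C_4$.
Define the positive numbers
\begin{equation}\label{eq:const}
t_j=\frac{|a_{12}|}{a_{1j}},\qquad
s_j=\frac{|a_{2j}|\,t_j}{a_{21}},\qquad
\rho_j=\frac{|a_{j1}|\,s_j}{a_{j2}},\qquad
\beta_j=\frac{|a_{kj}|\,t_j+|a_{k1}|\,s_j}{a_{k2}}.
\end{equation}
Then $\rho_j$ is the number $\rho$ of Section~\ref{sec:defs} for the cycle
$C_j$.

\begin{assumption}\label{as:rho}
$\rho_3<1<\rho_4$.
\end{assumption}

\begin{assumption}\label{as:switch}
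$\beta_4<\rho_4$.
\end{assumption}

\begin{remark}
All three assumptions are open conditions. By Assumption~\ref{as:rho}, the
cycle $C_4$ attracts within its face and $C_3$ repels within its face.
Assumption~\ref{as:switch} will force orbits that follow $C_4$ closely to
switch to $C_3$.
\end{remark}

\begin{remark}\label{rem:beta}
Assumption~\ref{as:switch} implies $|a_{31}|/a_{32}<|a_{41}|/a_{42}$.
Therefore $\beta_3>|a_{41}|s_3/a_{42}>|a_{31}|s_3/a_{32}=\rho_3$.
\end{remark}

\begin{remark}
The unstable manifold of $e_1$ and the stable manifold of $e_2$ are
one-dimensional, and they meet along the edge $1\to2$. So the transversality
assumed in \cite{FH22} fails for every matrix satisfying
Assumption~\ref{as:sign}.
\end{remark}

Theorem~\ref{thm:mod} identifies the modulus. Its proof shows that
$\kappa(A)$ is the limiting number of turns made near $C_3$ for each turn
made near $C_4$.

\begin{theorem}\label{thm:mod}
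For $A\in M_4$ satisfying Assumptions~\ref{as:sign}--\ref{as:switch}, let
\[
\kappa(A)=\frac{\log\rho_4}{-\log\rho_3}.
\]
If $A$ and $A'$ satisfy these assumptions and are equivalent, then
$\kappa(A)=\kappa(A')$.
\end{theorem}

\subsection{Any Number of Strategies}

Theorem~\ref{thm:n} shows that moduli occur among games with the simplest
possible long-term behavior.

\begin{theorem}\label{thm:n}
For every $n\ge4$ there are a nonempty open set $U\subset M_n$ and a real
analytic submersion $(\kappa_4,\dots,\kappa_n):U\to\mathbb R^{n-3}$ with the
following properties.
\begin{enumerate}
\item[(i)] Every $A\in U$ has a global ESS, whose RoA is
$\{x:x_1x_2x_3>0\}$.
\item[(ii)] If $A,A'\in U$ are equivalent, then the lists
$\kappa_4(A),\dots,\kappa_n(A)$ and $\kappa_4(A'),\dots,\kappa_n(A')$ agree
up to order.
\end{enumerate}
In particular, each equivalence class meets $U$ in a nowhere dense set of
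measure zero, and no matrix in $U$ is stable.
\end{theorem}

\begin{corollary}\label{cor:zeeman}
Stable matrices are dense in $M_n$ if and only if $n\le3$.
\end{corollary}

The obstruction involves only four strategies at a time. Hence it is present
in most large games.

\begin{corollary}\label{cor:random}
A matrix is not stable if some $4\times4$ principal submatrix of it
satisfies Assumptions~\ref{as:sign}--\ref{as:switch}. Consequently, there is
$q\in(0,1)$ such that, for every $n$, an $n\times n$ matrix with independent
standard Gaussian entries is stable with probability at most
$(1-q)^{\lfloor n/4\rfloor}$.
\end{corollary}

\subsection{Illustrative Example}

\begin{example}[Rock--Paper--Scissors with a Fourth Strategy]\label{ex:main}
For $\lambda>6$, let
\[
A_\lambda=\begin{pmatrix}
0&-1&2&3\\
2&0&-1&-1\\
-1&2&0&-1\\
-\lambda&1&-1&0
\end{pmatrix}.
\]
Assumption~\ref{as:sign} holds, and \eqref{eq:const} gives
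\[
\rho_3=\tfrac18,\qquad \rho_4=\tfrac\lambda6,\qquad \beta_4=\tfrac14 .
\]
So Assumptions~\ref{as:rho} and \ref{as:switch} hold too, and
$\kappa(A_\lambda)=\log(\lambda/6)/\log8$.

Let $p=(\frac13,\frac13,\frac13,0)$. Every column of $A_\lambda$ has scalar
product $\frac13$ with $p$, so
\begin{equation}\label{eq:ess}
(p-x)\cdot A_\lambda x=\tfrac13-(x_1x_2+x_2x_3+x_3x_1)
+(\lambda-3)x_1x_4+2x_3x_4 .
\end{equation}
We have $x_1x_2+x_2x_3+x_3x_1\le(1-x_4)^2/3$, with equality only if
$x_1=x_2=x_3$. Hence \eqref{eq:ess} is positive for $x\neq p$, and $p$ is a
global ESS.

Thus all the games $A_\lambda$ have the same ESS and the same RoA.
Nevertheless, by Theorem~\ref{thm:mod}, no two of them are equivalent. The
RoA boundary contains $C_3$, $C_4$, and the face $\{1,2,4\}$, in which $C_4$
attracts. The orbits used in the proof start ever closer to that face. They
turn around $C_4$, then around $C_3$, and finally converge to $p$. For
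$\lambda=12$ they make, asymptotically, three turns of the first kind for
each turn of the second.
\end{example}

\section{Proof of Theorem~\ref{thm:mod}}\label{sec:four}

Let $A$ satisfy Assumptions~\ref{as:sign}--\ref{as:switch}. We first
describe one turn near $\Gamma$, and then concatenate turns to relate the
two counts. Finally we show that an equivalence changes the counts by a
bounded amount.

Let $b=(\frac12,\frac12,0,0)$ be the midpoint of the edge $1\to2$, and let
\[
S=\{x\in\Delta_4: x_1=x_2,\ 0<x_3<\tfrac1{10},\ 0<x_4<\tfrac1{10}\}.
\]
The closure of $S$ meets $\Gamma$ only at $b$. On $S$ we use the
\emph{depths}
\[
d_j=-\frac{\log x_j}{a_{j2}},\qquad j=3,4,
\]
as coordinates. We also write $u=d_3$ and $v=d_4$.

Turns are counted by winding numbers. Let
\[
Z_j(x)=(x_2-x_1)+\sqrt{-1}\,\big(x_j-\tfrac12\big).
\]
The only points of $\Gamma$ with $x_1=x_2$ are $b$, $e_3$ and $e_4$, so
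$Z_j$ does not vanish on $\Gamma$. For a path $\sigma$ on which $Z_j\ne0$,
let $w_j(\sigma)$ be the variation of $\arg Z_j$ along $\sigma$, divided by
$2\pi$. Then $w_j(C_j)=1$ and $w_k(C_j)=0$. Since $Z_j$ maps $S$ into the
negative imaginary axis, $w_j(\sigma)$ is an integer when both ends of
$\sigma$ lie in $S$. Note that $\Gamma$, $S$ and $w_j$ do not depend on the
matrix.

Lemma~\ref{lem:turn} says that an orbit follows the cycle whose depth is
smaller, and it gives the new depths up to a bounded error.

\begin{lemma}\label{lem:turn}
There are constants $D,L,c>0$ such that the following holds for every
$x\in S$ with $d_3,d_4\ge D$.
\begin{enumerate}
\item[(i)] If $|d_3-d_4|<D$, the forward orbit of $x$ reaches a point with
$x_3x_4\ge c$ before it meets $S$ again.
\item[(ii)] If $d_k-d_j\ge D$, the forward orbit of $x$ returns to $S$, and
the depths of the first return satisfy
\begin{equation}\label{eq:turn}
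|d_j^+-\rho_jd_j|\le L,\qquad
|d_k^+-(d_k-d_j+\beta_jd_j)|\le L .
\end{equation}
The arc from $x$ to its first return, which we call a \emph{$j$-turn}, has
$w_j=1$ and $w_k=0$. The largest distance from a point of this arc to $C_j$
tends to zero as $\min(d_j,d_k-d_j)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof Outline of Lemma~\ref{lem:turn}]
While an orbit spends time $T$ near a vertex $e_r$, each $\log x_i$ with
$i\ne r$ changes by $a_{ir}T+O(1)$. Travel along an edge changes these
logarithms by $O(1)$. In case (ii) the times spent near $e_2$, $e_j$ and
$e_1$ are $d_j$, $t_jd_j$ and $s_jd_j$, up to bounded errors. Adding the
changes gives \eqref{eq:turn}. The details are in Appendix~\ref{ap:turn}.
\end{proof}

Let $\gamma=u-v$. By \eqref{eq:turn},
\begin{equation}\label{eq:gap}
\begin{aligned}
|\gamma^+-\gamma+(\rho_4-\beta_4)v|&\le2L &&\text{after a $4$-turn,}\\
|\gamma^+-\gamma+(\beta_3-\rho_3)u|&\le2L &&\text{after a $3$-turn.}
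\end{aligned}
\end{equation}
Both coefficients are positive, by Assumption~\ref{as:switch} and
Remark~\ref{rem:beta}. Fix $D_1\ge D$ larger than each of
\[
\frac{2L}{\beta_3-\rho_3},\qquad \frac{2L}{\rho_4-1},\qquad
\frac{2L}{1-\rho_3},\qquad \frac{2L}{\beta_4}.
\]
Fix also a compact neighborhood $N_A$ of $\Gamma$ in $\Delta_4$ such that
$Z_3Z_4\neq0$ and $x_3x_4<c$ on $N_A$, and $u,v\ge D_1$ on $N_A\cap S$. This
is possible because $x_3x_4=0$ on $\Gamma$, and because points of $S$ close
to $\Gamma$ are close to $b$.

Lemma~\ref{lem:count} relates the two counts for every orbit that stays near
$\Gamma$.

\begin{lemma}\label{lem:count}
Let $\sigma$ be an orbit arc in $N_A$ with both ends in $S$. Then $\sigma$
consists of $m=w_4(\sigma)$ consecutive $4$-turns followed by
$l=w_3(\sigma)$ consecutive $3$-turns. If $m,l\ge1$, then
\[
\rho_4^{\,m}\rho_3^{\,l}\asymp u_{\mathrm{end}}/v_{\mathrm{start}},
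\]
where $v_{\mathrm{start}}$ is the value of $v$ at the first point of
$\sigma$ and $u_{\mathrm{end}}$ is the value of $u$ at its last point.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We show that the type of turn changes at most once, and that the two depths
are comparable when it does.

Since $x_3x_4<c$ on $N_A$, case (i) of Lemma~\ref{lem:turn} cannot occur
along $\sigma$ before its last point. So $\sigma$ is a concatenation of
turns. A $3$-turn starts with $\gamma<0$. By \eqref{eq:gap} and the choice
of $D_1$, it decreases $\gamma$, so it cannot be followed by a $4$-turn. The
numbers of turns of each type are $w_4(\sigma)$ and $w_3(\sigma)$ by
Lemma~\ref{lem:turn}. This proves the first claim.

Let $(u_i,v_i)$ be the depths after $i$ turns. Iterating the first
inequality in \eqref{eq:turn} gives
\begin{equation}\label{eq:geom}
|v_i-\rho_4^{\,i}v_0|\le\frac{L\rho_4^{\,i}}{\rho_4-1}\quad(0\le i\le m),
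\qquad
|u_{m+l}-\rho_3^{\,l}u_m|\le\frac{L}{1-\rho_3}.
\end{equation}
As $v_0,u_{m+l}\ge D_1$, it follows that $v_i\asymp\rho_4^{\,i}v_0$ for
$i\le m$, and that $u_{m+l}\asymp\rho_3^{\,l}u_m$.

The turn starting at $(u_m,v_m)$ is a $3$-turn, so $u_m\le v_m$. The
preceding one is a $4$-turn, so $u_{m-1}>v_{m-1}$, and the second inequality
in \eqref{eq:turn} gives
\[
u_m\ge\beta_4v_{m-1}-L\ge\tfrac12\beta_4v_{m-1}.
\]
Hence $u_m\asymp\rho_4^{\,m}v_0$, and so
$u_{m+l}\asymp\rho_3^{\,l}\rho_4^{\,m}v_0$.
\end{proof}

Lemma~\ref{lem:exist} provides orbits to which this applies. In
Example~\ref{ex:main}, their initial conditions lie in the RoA and converge
to a point of its boundary that is attracted to $C_4$.

\begin{lemma}\label{lem:exist}
Let $N\subset N_A$ be a neighborhood of $\Gamma$. For all large $m$ there is
an orbit arc $\sigma_m$ in $N$, with both ends in $S$, such that:
\begin{enumerate}
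\item[(i)] $w_4(\sigma_m)=m$, and $w_3(\sigma_m)/m\to\kappa(A)$ as
$m\to\infty$;
\item[(ii)] the coordinate $x_4$ of the first point of $\sigma_m$ and the
coordinate $x_3$ of its last point are bounded away from zero, uniformly in
$m$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
We choose the initial condition so that $\gamma$ jumps over the interval
$(-D,D)$ on the $m$th turn. We stop the orbit when its depth $u$ has fallen
to the initial value of $v$.

By Lemma~\ref{lem:turn} there is $R\ge D_1$ such that every turn starting
with $\min(u,v,|\gamma|)\ge R$ lies in $N$. Write $\rho=\rho_4$ and
$\alpha=(\rho_4-\beta_4)/(\rho_4-1)>0$. Let $V\ge R$ be a large number that
does not depend on $m$. Start at the point of $S$ with
\[
v_0=V,\qquad \gamma_0=\alpha V(\rho^{m-1/2}-1).
\]
Suppose that the first $i$ turns are $4$-turns. Then
$v_r=\rho^rV+O(\rho^r)$ for $r\le i$, as in \eqref{eq:geom}. Summing the
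first line of \eqref{eq:gap} gives
\[
\gamma_i=\alpha V(\rho^{m-1/2}-\rho^i)+O(\rho^i),
\]
with constants independent of $V$, $m$ and $i$. We have
$\rho^{m-1/2}-\rho^i\ge\rho^{m-1}(\sqrt\rho-1)$ for $i\le m-1$, while
$\rho^{m-1/2}-\rho^m=-\rho^{m-1/2}(\sqrt\rho-1)$. So, if $V$ is large
enough, induction on $i$ shows that $v_i\ge R$ and $\gamma_i\ge R$ for
$i\le m-1$, and that $\gamma_m\le-R$. Thus the first $m$ turns are $4$-turns
contained in $N$. Moreover $u_m\ge\beta_4v_{m-1}-L>V$ when $m$ is large.

Now suppose that $i\ge m$, $u_i>V$ and $\gamma_i\le-R$. Then the next turn
is a $3$-turn contained in $N$. By \eqref{eq:turn}, \eqref{eq:gap} and the
choice of $D_1$, it satisfies $\gamma_{i+1}<\gamma_i$ and
$u_{i+1}\le\frac12(1+\rho_3)u_i$. Hence there is a first $l\ge1$ with
$u_{m+l}\le V$. Let $\sigma_m$ be the arc formed by these $m+l$ turns.

Property (ii) holds because $v_{\mathrm{start}}=V$ and
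$u_{\mathrm{end}}\le V$. Since also $u_{\mathrm{end}}\ge D_1$,
Lemma~\ref{lem:count} shows that $m\log\rho_4+l\log\rho_3$ is bounded as
$m\to\infty$. This gives (i).
\end{proof}

It remains to see how an equivalence acts on the counts.

\begin{lemma}\label{lem:wind}
Let $A$ and $A'$ satisfy Assumptions~\ref{as:sign}--\ref{as:switch}, and let
$h$ be an equivalence from $A$ to $A'$. Then $h$ maps every face to itself.
Moreover, there are a neighborhood $N_h$ of $\Gamma$ and a constant $K$ such
that
\[
|w_j(h\circ\sigma)-w_j(\sigma)|\le K,\qquad j=3,4,
\]
for every path $\sigma$ in $N_h$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:wind}]
The map $h$ permutes the vertices. For both matrices, $\{3,4\}$ is the only
edge with an equilibrium in its interior. So $h$ preserves this edge, and
hence the edge $\{1,2\}$. As $1\to2$, it fixes $e_1$ and $e_2$. By
Assumption~\ref{as:rho} and Section~\ref{sec:defs}, the interior equilibrium
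of the face $\{1,2,3\}$ attracts within that face, while that of the face
$\{1,2,4\}$ does not. So $h$ cannot exchange these faces. Thus it fixes every
vertex and preserves every face.

It follows that $h$ maps each of $C_3$ and $C_4$ to itself, preserving
orientation. So the function $Q_j=(Z_j\circ h)/Z_j$ has winding number zero
along both cycles. These cycles generate the fundamental group of $\Gamma$,
so $Q_j$ has a continuous logarithm on $\Gamma$. By the Tietze theorem,
extend this logarithm to a continuous function $\ell_j$ on $\Delta_4$. On a
small compact neighborhood $N_h$ of $\Gamma$ we have
$|e^{-\ell_j}Q_j-1|<\frac12$ for $j=3,4$. Therefore $Q_j$ has a bounded
continuous logarithm on $N_h$, which gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
We map the arcs of Lemma~\ref{lem:exist} by an equivalence $h$, move their
ends back to $S$, and apply Lemma~\ref{lem:count} to $A'$. Primes denote
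quantities that belong to $A'$.

The point $h(b)$ lies in the interior of the edge $1\to2$. Its $A'$-orbit
crosses the plane $x_1=x_2$ transversally at $b$. So there are a
neighborhood $O$ of $h(b)$ and $T_0>0$ with the following property: every
point of $O$ in the interior of $\Delta_4$ is joined to $S$ by a forward or
backward $A'$-orbit arc that lies in $N_{A'}$ and has duration at most
$T_0$. Choose a neighborhood $N\subset N_A\cap N_h$ of $\Gamma$ so small
that $h(N)\subset N_{A'}$ and $h(N\cap S)\subset O$. Let $\sigma_m$ be the
arcs given by Lemma~\ref{lem:exist} for this $N$, and let
$l_m=w_3(\sigma_m)$.

The image $h\circ\sigma_m$ is an $A'$-orbit arc in $N_{A'}$, with both ends
in $O$. Along orbits in the compact set $N_{A'}$, the arguments of $Z_3$ and
$Z_4$ have bounded derivatives. By Lemma~\ref{lem:wind}, the duration of
$h\circ\sigma_m$ therefore tends to infinity. Lengthen or shorten it by time
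at most $T_0$ at each end. This gives an $A'$-orbit arc $\sigma_m'$ in
$N_{A'}$ with both ends in $S$, and
\[
w_4(\sigma'_m)=m+O(1),\qquad w_3(\sigma'_m)=l_m+O(1).
\]
Here and below, $O(1)$ means bounded as $m\to\infty$. Both winding numbers
are positive for large $m$.

The homeomorphism $h$ preserves the face $\{x_4=0\}$. So it maps any set on
which $x_4$ is bounded away from zero to another such set, and the same
holds for $x_3$. Flowing for bounded time changes each $\log x_i$ by a
bounded amount. By Lemma~\ref{lem:exist}(ii), the depths
$v'_{\mathrm{start}}$ and $u'_{\mathrm{end}}$ of $\sigma'_m$ are therefore
bounded above. They are bounded below by $D_1'$. So Lemma~\ref{lem:count},
applied to $A'$, gives
\[
m\log\rho_4'+l_m\log\rho_3'=O(1).
\]
Hence $l_m/m\to\kappa(A')$. By Lemma~\ref{lem:exist}(i),
$\kappa(A')=\kappa(A)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:n} and Corollaries}\label{sec:many}

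We obtain a game with $n$ strategies by making copies of the fourth strategy
in Example~\ref{ex:main}. Define $A^*\in M_n$ by
$a^*_{ir}=(A_{12})_{\min(i,4),\min(r,4)}$, where $A_{12}$ is the matrix
$A_\lambda$ with $\lambda=12$. For each $i\ge4$, the principal submatrix of
$A^*$ on $\{1,2,3,i\}$ is $A_{12}$. Let
$p^*=(\frac13,\frac13,\frac13,0,\dots,0)$.

\begin{lemma}\label{lem:ess}
Every $A$ close enough to $A^*$ has a global ESS in the interior of the face
$\{1,2,3\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ess}]
We check the defining inequality near the equilibrium by a uniform estimate,
and elsewhere by compactness. Write $y=x_4+\dots+x_n$.

Let $E$ be the plane of vectors supported on $\{1,2,3\}$ whose coordinates
sum to zero. For $\xi\in E$ we have $\xi\cdot A^*\xi=-\frac12|\xi|^2$. So
the linear equations for an equilibrium in the face $\{1,2,3\}$ are
nonsingular at $A^*$. For $A$ near $A^*$ they have a solution $p=p(A)$ near
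$p^*$. Write
\[
(p-x)\cdot Ax=\sum_{i\ge4}x_i\big(p\cdot Ap-(Ap)_i\big)-(x-p)\cdot A(x-p).
\]
At $A^*$, each coefficient $p\cdot Ap-(Ap)_i$ equals $\frac13+4$. Also
$x-p=\xi+\zeta$, where $\xi\in E$ and $|\zeta|=O(y)$. Hence there are
constants $c_1,c_2>0$, uniform for $A$ near $A^*$, such that
\[
(p-x)\cdot Ax\ge c_1y+c_1|\xi|^2-c_2\,y\,(|\xi|+y).
\]
The right side is positive for all $x\neq p$ in a fixed open neighborhood of
$p^*$ in $\Delta_n$.

For $A=A^*$, the quantity $(p-x)\cdot Ax$ is given by \eqref{eq:ess} with
$\lambda=12$ and with $y$ in place of $x_4$. So it is positive on the
compact complement of that neighborhood. It remains positive there for $A$
near $A^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Let $U$ be an open neighborhood of $A^*$ in which Lemma~\ref{lem:ess}
applies, and in which the submatrix on $\{1,2,3,i\}$ satisfies
Assumptions~\ref{as:sign}--\ref{as:switch} for every $i\ge4$. Then (i)
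holds. Let $\kappa_i(A)$ be the value of $\kappa$ on that submatrix. The
function $\kappa_i$ is real analytic. Its derivative with respect to
$a_{i1}$ is nonzero, and it does not depend on $a_{r1}$ for $r\ge4$,
$r\ne i$. So $(\kappa_4,\dots,\kappa_n)$ is a submersion.

Let $h$ be an equivalence between $A,A'\in U$. It maps the only
asymptotically stable equilibrium of $A$ to that of $A'$. So it preserves
the face $\{1,2,3\}$, and it maps each face $\{1,2,3,i\}$ onto a face
$\{1,2,3,\pi(i)\}$, for some permutation $\pi$ of $\{4,\dots,n\}$. Its
restriction to such a face is an equivalence between the corresponding
submatrices. By Theorem~\ref{thm:mod}, $\kappa_i(A)=\kappa_{\pi(i)}(A')$.
This proves (ii).

Each equivalence class therefore meets $U$ inside finitely many level sets
of a submersion, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeeman}]
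For $n\le3$, density is the known result of \cite{Ze80,Ho81,dC84}. For
$n\ge4$ it fails by Theorem~\ref{thm:n}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Suppose that the submatrix of $A$ on a face $T$ satisfies the assumptions,
and that $A$ is stable. Every $A'$ near $A$ satisfies the assumptions on
$T$, and it has an equivalence to $A$. This equivalence maps $T$ onto one of
finitely many faces. If two matrices $A'$ give the same face, then their
submatrices on $T$ are equivalent, and so have the same $\kappa$ by
Theorem~\ref{thm:mod}. Thus $\kappa$ takes finitely many values near the
submatrix of $A$. This is impossible, since $\kappa$ is strictly monotone in
$a_{41}$.

Let $q$ be the probability that a $4\times4$ Gaussian matrix satisfies the
assumptions after normalization. The assumptions define a nonempty open set
and force certain signs, so $0<q<1$. An $n\times n$ Gaussian matrix has
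$\lfloor n/4\rfloor$ disjoint diagonal $4\times4$ blocks, and these are
independent. If the matrix is stable, none of them satisfies the
assumptions.
\end{proof}

\section{Conclusion}\label{sec:conc}

This work shows that Zeeman's density conjecture holds exactly when there
are at most three strategies. With four or more, there is an open set of
games that have a globally attracting ESS and a fixed RoA, and yet fall into
a continuum of topological types. The types are distinguished by how orbits
leave the vicinity of the RoA boundary. The divergent stay near a
controlling element, which locates the boundary in \cite{FH22}, occurs here
twice along one orbit, and the ratio of the two numbers of turns is a
modulus.

We have not decided Zeeman's second conjecture, that the stable matrices
form finitely many classes. The matrices constructed here are all unstable,
so they do not bear on it. We also do not know whether stable matrices are
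dense among symmetric matrices, whose replicator flows are gradient flows
and have no heteroclinic cycles.

\appendix
\section{Proof of Lemma~\ref{lem:turn}}\label{ap:turn}

We first estimate the passage near a vertex and the passage along an edge.
We then follow an orbit once around a cycle.

\emph{Vertices.} Write $G_i(x)=(Ax)_i-x\cdot Ax$, so that
$\frac{d}{dt}\log x_i=G_i(x)$. Since $A$ has zero diagonal,
$G_i(e_r)=a_{ir}$. Hence
\[
G_i(x)=a_{ir}+O\Big(\sum_{i'\ne r}x_{i'}\Big).
\]
By Assumption~\ref{as:sign}, all off-diagonal entries are nonzero. Fix
$\delta\in(0,\frac1{10})$ so small that on each set
\[
W_r=\{x\in\Delta_4: x_i\le\delta\text{ for all }i\ne r\}
\]
we have $|G_i-a_{ir}|\le|a_{ir}|/2$ for $i\ne r$. Along an orbit arc in
$W_r$, each $x_i$ with $i\neq r$ is then monotone, and
$|\dot x_i|\ge|a_{ir}|x_i/2$. So the integral of $x_i$ over the arc is at
most $2\delta/|a_{ir}|$, whatever the duration of the arc. Therefore, on any
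orbit arc in $W_r$ of duration $T$ in the interior of $\Delta_4$,
\begin{equation}\label{eq:vertex}
\log x_i(T)=\log x_i(0)+a_{ir}T+O(1),\qquad i\ne r.
\end{equation}

\emph{Edges.} Let $i\to r$ be an edge of $\Gamma$. The orbit on this edge
leaves $W_i$ at the point where $x_r=\delta$. After a finite time it enters
$W_r$ transversally, at the point where $x_i=\delta$. By continuous
dependence on initial conditions, any orbit that starts close to the first
point follows the edge and enters $W_r$, with $x_i=\delta$, in bounded time.
The functions $G_1,\dots,G_4$ are bounded, so the logarithm of every
coordinate changes by $O(1)$ on the way. The same holds for the two halves
of the edge $1\to2$, which crosses the plane $x_1=x_2$ once and
transversally.

In what follows, $D$ is taken large enough for these statements to apply.
The constants in $O(1)$ do not depend on $D$.

\emph{Passage near $e_2$.} Let $x\in S$ with $d_3,d_4\ge D$. Its orbit
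enters $W_2$ with $x_1=\delta$, and with $\log x_i=-a_{i2}d_i+O(1)$ for
$i=3,4$. In $W_2$ the coordinate $x_1$ decreases, while $x_3$ and $x_4$
increase exponentially. So the orbit leaves $W_2$ when $x_3$ or $x_4$ first
equals $\delta$, say after time $T$. By \eqref{eq:vertex}, at that moment
\[
\log x_1=-|a_{12}|T+O(1),\qquad
\log x_i=-a_{i2}(d_i-T)+O(1)\quad(i=3,4).
\]
Both $x_3$ and $x_4$ are at most $\delta$, and one of them equals $\delta$.
Hence $T=\min(d_3,d_4)+O(1)$.

If $|d_3-d_4|<D$, then $x_3$ and $x_4$ at the exit point are bounded below
by a positive constant that depends only on $A$ and $D$. The orbit has not
yet returned to $S$. This proves (i).

Suppose now that $d_k-d_j\ge D$. As $D$ is large, the exit is through
$x_j=\delta$, and at the exit point
\[
\log x_1=-|a_{12}|d_j+O(1),\qquad \log x_k=-a_{k2}(d_k-d_j)+O(1).
\]
So the orbit follows the edge $2\to j$ and enters $W_j$ with $x_2=\delta$.

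\emph{Passage near $e_j$.} In $W_j$ the coordinate $x_1$ increases, while
$x_2$ and $x_k$ decrease. By \eqref{eq:vertex}, the orbit leaves through
$x_1=\delta$ after time $|a_{12}|d_j/a_{1j}+O(1)=t_jd_j+O(1)$. At that
moment
\[
\log x_2=-|a_{2j}|t_jd_j+O(1),\qquad
\log x_k=-a_{k2}(d_k-d_j)-|a_{kj}|t_jd_j+O(1).
\]
So the orbit follows the edge $j\to1$ and enters $W_1$ with $x_j=\delta$.

\emph{Passage near $e_1$.} In $W_1$ the coordinate $x_2$ increases, while
$x_j$ and $x_k$ decrease. The orbit leaves through $x_2=\delta$ after time
$|a_{2j}|t_jd_j/a_{21}+O(1)=s_jd_j+O(1)$. At that moment
\begin{align*}
\log x_j&=-|a_{j1}|s_jd_j+O(1),\\
\log x_k&=-a_{k2}(d_k-d_j)-\big(|a_{kj}|t_j+|a_{k1}|s_j\big)d_j+O(1).
\end{align*}
The orbit then follows the edge $1\to2$ and meets $S$ in bounded time.
Dividing the last two equations by $-a_{j2}$ and $-a_{k2}$, respectively,
and using \eqref{eq:const}, we obtain \eqref{eq:turn}. This is the first
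return to $S$. Indeed, $x_1=x_2>\frac25$ on $S$, which is not the case in
any $W_r$, nor close to the edges $2\to j$ and $j\to1$.

\emph{Distance from $C_j$ and winding numbers.} Let
$\min(d_j,d_k-d_j)\to\infty$. By the formulas above, the parts of the arc
outside $W_2$, $W_j$ and $W_1$ converge to the corresponding parts of the
edges of $C_j$.

Consider the part inside one of these three sets, say $W_r$, and let
$i\to r\to i'$ be the adjacent edges of $C_j$. The coordinate $x_k$ is
monotone on this part and tends to zero at both ends, so it tends to zero
uniformly. By \eqref{eq:vertex}, the product
\[
x_i^{\,a_{i'r}}\,x_{i'}^{\,|a_{ir}|}
\]
is constant on this part up to a bounded factor. It tends to zero at the
entrance, because $x_{i'}$ does. Hence $\min(x_i,x_{i'})$ also tends to zero
uniformly. So the whole arc lies at a vanishing distance from $C_j$.

Finally, $x_i$ decreases and $x_{i'}$ increases inside $W_r$. Thus, after
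reparametrization, the arc converges uniformly to $C_j$ traversed once from
$b$. Its winding numbers are integers, so for $D$ large they equal those of
$C_j$, namely $w_j=1$ and $w_k=0$. This proves (ii). \qed

\end{document}
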